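# Macroscopic Correlations in Deformed Nonhermitean Random Matrix Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the determinantal formula of Janik, Nowak, Papp and Zahed for the two-point function of nonhermitean random matrices, and show that the eigenvalue fluctuations it describes are Gaussian. For a complex Ginibre matrix plus an arbitrary bounded deterministic matrix, the result holds inside, outside and across the edge of the spectrum, away from an explicit exceptional set. Inside the spectrum it extends to deformed elliptic ensembles and to nondegenerate Gaussian block ensembles. All errors are powers of $1/N$. The logarithmic singularity of the correlator is universal, but its regular part is not, and the limiting field is in general not the Gaussian free field. The main tool is an exact formula for the averaged inverse of a shifted Ginibre matrix.

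## 1 Introduction

The eigenvalues of a large nonhermitean random matrix fill a region of the complex plane. Their mean density is a one-point function. Their fluctuations on the scale of the whole spectrum are governed by a two-point function, which is harder to control because the resolvent is singular throughout that region.

By summing planar diagrams, Janik, Nowak, Papp and Zahed [1] obtained
$$N^2G_c(z,w)=-\partial_z\partial_w\log\det\big(1-\mathcal G(z)\otimes\mathcal G^T(w)\,\Gamma\big).\tag{1.1}$$
Here $G_c$ is the connected correlator of two normalized resolvent traces, $\mathcal G$ is a matrix-valued one-point function, and $\Gamma$ encodes the covariance of the noise. Inside the spectrum the derivation is formal, since the regulator is removed only after $N\to\infty$.

Rigorous results inside the spectrum cover mainly cases where the determinant is a multiple of $|z-w|^2$. Rider and Virág [2] found the Gaussian free field in the Ginibre ensemble. Ameur, Hedenmalm and Makarov [3] found it in normal matrix models, which include the elliptic eigenvalue distribution. Cipolloni, Erdős and Schröder [4,5] treated centered i.i.d. entries, where a fourth-cumulant term is added. That theory now covers dynamics [6], minors and counting statistics [7]. Analytic test functions, which probe only the outside of the spectrum, were treated in [8].

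For a Ginibre matrix with a deterministic part of full rank, the mean density [9], the outliers [10] and the microscopic correlations [11] are known. We know of no theorem on its macroscopic fluctuations inside the spectrum. Bourgade, Cipolloni and Huang [6] expect that such deterministic data can be handled, and that they affect only the long-range part of the covariance.

In this work we prove (1.1), with a central limit theorem, for such matrices and for their elliptic and block generalizations. The deterministic part need not be normal, have a limiting distribution, or have a spectrum with regular edges. We also confirm the expectation of [6] about the covariance, at equal times. Our noise is complex Gaussian, so the results complement the universality in the entry distribution proved in [4].

We write the log-determinant as a martingale along a matrix Brownian motion and compute its quadratic variation. Flows along characteristics are a known tool [5,6,12], and we use the random version of [13]. That small singular vectors at different points are nearly orthogonal, and that this produces decorrelation, is an idea of [4]. The new ingredient is Lemma 1. It replaces the optimal local laws and coupled Dyson Brownian motions of [4,6], and no a priori control of the deterministic part is needed for it.

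Section 2 defines the ensembles and states the results. Section 3 treats one-point functions. Section 4 treats two-point functions, first for the deformed Ginibre ensemble and then in general. Section 5 separates the universal part of the correlator from the rest and works out an example. Section 6 concludes.

## 2 Nonhermitean Random Ensembles

### 2.1 Notations

For an $N\times N$ matrix put $\langle Y\rangle=N^{-1}\mathrm{Tr}\,Y$. The operator and Hilbert–Schmidt norms are $\|Y\|$ and $\|Y\|_2$. The Ginibre matrix $Z$ has independent circular complex Gaussian entries of variance $1/N$.

Fix $C_0$. The deterministic matrix $A$ may depend on $N$ and satisfies $\|A\|\le C_0$. The points $z,w$ lie in the disc of radius $C_0$. Constants $c,C>0$ may depend on $C_0$, but not otherwise on $A$, and $N$ is large.

For a matrix $B$ and $\eta\ge0$ let
$$P^\eta=(B^*B+\eta^2)^{-1},\qquad \tilde P^\eta=(BB^*+\eta^2)^{-1},\qquad R^\eta=P^\eta B^*,$$
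$$\hat B=\begin{pmatrix}0&B\\B^*&0\end{pmatrix},\qquad G^\eta=(\hat B-i\eta)^{-1}=\begin{pmatrix}i\eta\tilde P^\eta&(R^{\eta})^*\\R^\eta&i\eta P^\eta\end{pmatrix}.\tag{2.1}$$
Note that $GG^*=G^*G=\mathrm{diag}(\tilde P,P)$.

Let $\eta[B,s]$ be the smallest $\eta\ge0$ with $s\langle P^\eta\rangle\le1$. Equality holds when $\eta[B,s]>0$. Chebyshev's inequality $\langle P^\eta P^{\eta'}\rangle\ge\langle P^\eta\rangle\langle P^{\eta'}\rangle$ gives, for $\eta'\ge\eta$,
$$\frac1{\langle P^{\eta'}\rangle}-\frac1{\langle P^{\eta}\rangle}\ge\eta'^2-\eta^2,\qquad\text{hence}\qquad \big|\eta[B,1]^2-\eta^2\big|\le\Big|1-\frac1{\langle P^\eta\rangle}\Big|.\tag{2.2}$$

To two resolvents $G_1,G_2$ of the form (2.1) we attach the kernel
$$K=\begin{pmatrix}r&-a\\-\tilde a&\bar r\end{pmatrix},\qquad r=\langle R_1R_2^*\rangle,\quad a=\eta_1\eta_2\langle P_1P_2\rangle,\quad\tilde a=\eta_1\eta_2\langle\tilde P_1\tilde P_2\rangle.\tag{2.3}$$

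For a random matrix $X$ with eigenvalues $\lambda_i$, put $\Phi(z)=\log|\det(X-z)|^2$. For real $f\in C_c^2$, Girko's formula [14] reads
$$L(f):=\sum_if(\lambda_i)-\mathbb E\sum_if(\lambda_i)=\frac1{4\pi}\int\Delta f\,(\Phi-\mathbb E\Phi)\,d^2z.\tag{2.4}$$
The left side of (1.1) is the distribution $\partial_z\partial_w\mathrm{Cov}(\Phi(z),\Phi(w))$.

### 2.2 Deformed Ginibre Ensemble

Let $X=A+Z$ and $\eta(z)=\eta[A-z,1]$. The set $\{\eta>0\}$ is the nonholomorphic region. Write $P(z),\tilde P(z),R(z)$ for the matrices (2.1) at $B=A-z$, $\eta=\eta(z)$, and define
$$D(z,w)=\det(1-K)=\big|1-\langle R(z)R(w)^*\rangle\big|^2-\eta(z)^2\eta(w)^2\langle P(z)P(w)\rangle\langle\tilde P(z)\tilde P(w)\rangle.\tag{2.5}$$

Put $\Lambda=N^{1/1000}$ and $c_0=10^{-4}$. We call $z$

- *interior* if $\eta(z)\ge1/\Lambda$;
- *exterior* if $\eta(z)=0$, $\langle P(z)\rangle\le1-1/\Lambda$ and $\|P(z)\|\le\Lambda$;
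- *regular* if it is interior or exterior.

With $b_{\min}$ the smallest singular value, the exceptional set is
$$\mathcal E=\{z:\ b_{\min}(A-z)^2+\eta(z)^2<N^{-c_0}\}=\{z:\ \|P(z)\|>N^{c_0}\}.$$

**Theorem 1.** *Let $\mathcal D$ be a measurable subset of the disc, and let $\varepsilon_N=N^{-c_0}+\mathrm{area}(\mathcal E\cap\mathcal D)\log N$.*

*(a) If $z,w$ are regular and $|z-w|\ge1/\Lambda$, then*
$$\mathrm{Cov}(\Phi(z),\Phi(w))=-\log D(z,w)+O(N^{-c_0}).$$

*(b) The function $\mathrm{Cov}(\Phi(z),\Phi(w))+\log D(z,w)$ has norm at most $C\varepsilon_N$ in $L^1(\mathcal D\times\mathcal D)$.*

*(c) Let $f$ be supported in $\mathcal D$, and let $v=\mathrm{Var}\,L(f)$. Then*
$$\Big|v+\frac1{16\pi^2}\iint\Delta f(z)\Delta f(w)\log D(z,w)\,d^2z\,d^2w\Big|+W_2^2\big(L(f),\mathcal N(0,v)\big)\le C\|\Delta f\|_\infty^2\,\varepsilon_N,$$
*where $W_2$ is the quadratic Wasserstein distance.*

By linearity, finitely many statistics are asymptotically jointly Gaussian when $\varepsilon_N\to0$. This condition holds in the following cases.

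- $A$ is any bounded hermitean matrix or multiple of a unitary matrix, and $f$ is arbitrary. Then $\mathcal E$ lies within $N^{-c_0/2}$ of a line or a circle. Edges, critical points and outliers are all allowed.
- $A=A_0\otimes1$ with any fixed $A_0$, and $f$ is arbitrary. Then $\mathcal E$ lies in discs of polynomially small radius around the eigenvalues of $A_0$.
- $A$ is any bounded matrix, and $\eta\ge N^{-c_0/2}$ on the support of $f$.

Some exceptional set is unavoidable. If $A$ is a large multiple of a nilpotent Jordan block, the eigenvalues in the hole of the spectrum converge to the zeros of a Gaussian analytic function [10]. Their linear statistics are not Gaussian.

### 2.3 Elliptic and Block Ensembles

Let $N=dn$ with $d$ fixed, and let
$$X=A+W+Z,\qquad W=\sum_k\alpha_k\otimes W_k.\tag{2.6}$$
The $\alpha_k$ are finitely many fixed complex $d\times d$ matrices. The $W_k$ are $n\times n$ GUE matrices with entries of variance $1/n$, independent of each other and of $Z$.

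Up to a rescaling, (2.6) contains every ensemble $A+\sum_k\alpha_k'\otimes W_k$ whose coefficients span $M_d(\mathbb C)$ over $\mathbb R$, because its covariance dominates a multiple of that of $Z$. Examples are the deformed elliptic ensembles with $|\tau|<1$ and block variance profiles with positive entries.

Let $\mathrm{tr}_n:M_{2d}\otimes M_n\to M_{2d}$ be the normalized partial trace. On $M_{2d}$ define
$$\Gamma_W[y]=\sum_k\hat\alpha_ky\hat\alpha_k,\qquad\Gamma_Z[y]=\tfrac1d\,\mathrm{diag}(\mathrm{Tr}\,y_{22},\mathrm{Tr}\,y_{11}),\qquad\Gamma=\Gamma_W+\Gamma_Z.$$
For $\eta>0$ the equation
$$\mathcal G=\big(\widehat{A-z}-i\eta-\Gamma_W[m]\big)^{-1},\qquad m=\mathrm{tr}_n\mathcal G,\tag{2.7}$$
has exactly one solution with $\mathrm{Im}\,\mathcal G>0$ [15].

The nonholomorphic region consists of the $z$ for which $\Gamma_Z[m]=i\eta$ for some $\eta>0$. This value $\eta=\eta(z)$ is unique (section 4.4). The corresponding solution $\mathcal G(z)$ satisfies the self-energy equation $\mathcal G=(\widehat{A-z}-\Gamma[m])^{-1}$ of [1]. Put
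$$T[y]=\mathrm{tr}_n\big(\mathcal G(z)\,y\,\mathcal G(w)\big),\qquad D(z,w)=\det{}_{M_{2d}}(1-T\Gamma).\tag{2.8}$$
This is the determinant in (1.1), and it reduces to (2.5) for $W=0$. Let $\Omega_\delta=\{\eta\ge\delta\}$.

**Theorem 2.** *Fix $\delta>0$. For the ensemble (2.6), statements (a)–(c) hold with the determinant (2.8), for $z,w\in\Omega_\delta$ and $\mathcal D\subset\Omega_\delta$, and with $\varepsilon_N=N^{-c_0}$. The constants also depend on $\delta$ and the $\alpha_k$.*

**Theorem 3.** *In both settings, $c|z-w|^2\le D(z,w)\le C|z-w|^2$ on $\Omega_\delta\times\Omega_\delta$, with constants as in Theorem 2. For $X=A+Z$ one has*
$$-\log D(z,w)=-\log|z-w|^2+V(z,w),$$
*with $V$ real analytic on $\{\eta>0\}^2$. In general $\Delta_z\Delta_wV\not\equiv0$.*

## 3 One-Point Functions

### 3.1 Averaged Inverse

For $s>0$ define
$$Q_s(B)=\mathbb E\,(B+\sqrt sZ)^{-1}.$$
The expectation exists. An entry of the inverse has the form $\bar v_j/\xi$, where $v$ is a unit vector orthogonal to all columns but one. Conditionally on those columns, $\xi$ is a shifted complex Gaussian of variance $s/N$. Therefore
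$$\mathbb E\|(B+\sqrt sZ)^{-1}\|\le N^2\sqrt{\pi N/s}.\tag{3.1}$$

**Lemma 1.** *Let $B=U\,\mathrm{diag}(b_i)\,U'^*$ be a singular value decomposition of any square matrix. Then $Q_s(B)=U'\,\mathrm{diag}(q_i)\,U^*$ with $0\le q_i\le1/b_i$. For $\eta=\eta[B,s]$,*
$$\|Q_s-R^\eta\|_2^2\le7\|P^\eta\|.\tag{3.2}$$
*Consequently, for every $\eta'>0$,*
$$\langle Q_sQ_s^*\rangle\le\frac{14}s,\qquad\frac1N\|Q_s-R^{\eta'}\|_2^2\le\frac{14}N\|P^{\eta'}\|+16\Big|\langle P^{\eta'}\rangle-\frac1s\Big|.\tag{3.3}$$

*Proof.* By unitary invariance and continuity we may take $B=\mathrm{diag}(b_i)$ with all $b_i>0$. Put
$$\beta_i=Nb_i^2/s,\qquad F(x)=\prod_j(x+\beta_j),\qquad Y=\sqrt{N/s}\,(B+\sqrt sZ).$$
Conjugation by diagonal unitaries shows that $\mathbb EY^{-1}$ is diagonal.

*Reduction to a null vector.* Fix $i$. Let $v$ be a unit vector orthogonal to the columns of $Y$ other than the $i$-th, and let $p_j=|v_j|^2$. Then $(Y^{-1})_{ii}=\bar v_i/(\sqrt{\beta_i}\,\bar v_i+\xi)$, with $\xi$ a standard complex Gaussian independent of $v$. Since $\mathbb E(u+\xi)^{-1}=(1-e^{-|u|^2})/u$,
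$$\mathbb E(Y^{-1})_{ii}=\frac{1-\mathbb Ee^{-\beta_ip_i}}{\sqrt{\beta_i}}.\tag{3.4}$$
This proves $0\le q_i\le1/b_i$.

*Law of the null vector.* Describe the other $N-1$ columns by $v$ and by the square matrix $Y'$ of their coordinates in $v^\perp$. Lebesgue measure becomes a constant times $|\det Y'|^2\,dv\,dY'$, by the Blaschke–Petkantschin formula. (A similar use of a null vector appears in [16].) The Gaussian density factors into $\exp(-\sum_{j\ne i}\beta_jp_j)$ and a Gaussian density in $Y'$, whose mean we call $M$.

Expansion in minors gives the standard identity $\mathbb E|\det Y'|^2=\int_0^\infty e^{-x}\det(x+M^*M)\,dx$. The matrix $M^*M$ is $\mathrm{diag}(\beta_j)_{j\ne i}$ minus a rank-one matrix, and its determinant is explicit. Thus $p$ has density
$$e^{-\sum_{j\ne i}\beta_jp_j}\int_0^\infty e^{-x}\frac{F(x)}{x+\beta_i}\Big(p_i+\sum_{j\ne i}\frac{xp_j}{x+\beta_j}\Big)dx\tag{3.5}$$
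with respect to $dp=dp_1\cdots dp_{N-1}$ on the simplex $\sum p_j=1$. The constant factor is 1, as the case $\beta=0$ shows.

*An exact formula.* Integrating over $\{p\ge0,\ \sum p_j=t\}$, define
$$\gamma(t)=\int e^{-\beta\cdot p}dp,\qquad\pi_j(t)=\int p_je^{-\beta\cdot p}dp.$$
Their Laplace transforms are $1/F(x)$ and $1/((x+\beta_j)F(x))$. Hence $\pi_j'=\gamma-\beta_j\pi_j$ and $\sum_j\pi_j=t\gamma$. Also, $F(0)\gamma$ is the density of $S=\sum_jE_j/\beta_j$, where the $E_j$ are independent standard exponential variables.

Introduce the measures
$$\nu_j(dx)=\pi_j(1)\,e^{-x}\frac{F(x)}{x+\beta_j}\,dx\quad(x\geq 0,\ 1\le j\le N),\qquad\nu_0=\mathbb P(S\le1)\,\delta_0,$$
with total masses $\omega_j$. These masses sum to 1. Indeed, the function
$$I(t)=\sum_j\pi_j(t)\int_0^\infty e^{-tx}\frac{F(x)}{x+\beta_j}dx$$
satisfies $I(0+)=1$, because $\pi_j(t)\sim t^N/N!$. Moreover
$$I'(t)=\gamma(t)\int_0^\infty e^{-tx}(F'-tF)\,dx=-F(0)\gamma(t),$$
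so $I(1)=1-\omega_0$.

By (3.5), $\mathbb Ee^{-\beta_ip_i}=\omega_i+\sum_{j\ne i}\int\frac x{x+\beta_i}\,\nu_j(dx)$. Inserting this in (3.4) gives
$$\mathbb E(Y^{-1})_{ii}=\sum_{\substack{0\le j\le N\\ j\ne i}}\int\frac{\sqrt{\beta_i}}{x+\beta_i}\,\nu_j(dx).\tag{3.6}$$

*The estimate.* Put $\theta=N\eta^2/s$ and $\kappa=\max_i(\theta+\beta_i)^{-1}$. Then $\sum_i(\theta+\beta_i)^{-1}\le1$, with equality if $\theta>0$. By (3.6) and Jensen's inequality,
$$\frac sN\|Q_s-R^\eta\|_2^2\le\sum_{j=0}^N\int\sum_i\beta_i\Big(\frac{1_{i\ne j}}{x+\beta_i}-\frac1{\theta+\beta_i}\Big)^2\nu_j(dx).\tag{3.7}$$

Let $j\ge1$. The term $i=j$ is at most $\kappa$. The remaining terms sum to at most $\kappa$ times
$$(x-\theta)\sum_{i\ne j}\Big(\frac1{\theta+\beta_i}-\frac1{x+\beta_i}\Big)\le(x-\theta)\Big(1-\sum_{i\ne j}\frac1{x+\beta_i}\Big)+1.$$
The last bracket is minus the logarithmic derivative of the density of $\nu_j$. Integration by parts, whose boundary term is nonpositive, bounds the integral of the right side by $2\omega_j$. So the terms $j\ge1$ contribute at most $3\kappa$ to (3.7).

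For $j=0$ put $\chi_i=\theta/(\theta+\beta_i)$, so that $\sum\chi_i=\theta$. The contribution is at most $\kappa\,\omega_0\sum_i\chi_i^2/(1-\chi_i)$. Chernoff's bound gives
$$\omega_0\le e^\theta\,\mathbb Ee^{-\theta S}=\prod_j(1-\chi_j)e^{\chi_j}.$$
Use $(1-\chi)e^\chi\le e^{-\chi^2/2}$ on the factors $j\ne i$. With $u=\sum\chi_j^2$, the contribution is at most $\kappa e^{3/2}ue^{-u/2}\le4\kappa$. Since $N\kappa/s=\|P^\eta\|$, this proves (3.2).

The first bound in (3.3) follows because $\|R^\eta\|_2^2$ and $\|P^\eta\|$ are both at most $\mathrm{Tr}P^\eta\le N/s$. For the second, note that $P^\eta-P^{\eta'}$ is semidefinite, and that $\rho:=|\langle P^\eta-P^{\eta'}\rangle|\le|\langle P^{\eta'}\rangle-1/s|$. Hence $\|P^\eta\|\le\|P^{\eta'}\|+N\rho$ and $\|R^\eta-R^{\eta'}\|_2^2\le N\rho$. Now apply (3.2). ∎

### 3.2 Flow of the Resolvent

Let $Z_t$, $0\le t\le1$, be a matrix Brownian motion with $Z_0=0$ and $Z_1=Z$. Put $B_t=A+Z_t$ and $s=1-t$. The increment $dH=\widehat{dZ_t}$ satisfies
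$$dH\,Y\,dH=\Gamma_Z[Y]\,dt,\qquad\Gamma_Z[Y]=\mathrm{diag}(\langle Y_{22}\rangle,\langle Y_{11}\rangle).$$
The martingale $\int N^{-1}\mathrm{Tr}(Y\,dH)$ has quadratic variation of density at most $CN^{-3}\|Y\|_2^2$.

A *characteristic* at $z$ is a solution of
$$\dot\eta_t=-\eta_th_t,\qquad h_t=\langle P_t\rangle,\qquad P_t=P^{\eta_t}(B_t-z).$$
Let $G_t=G^{\eta_t}(B_t-z)$. Since $\Gamma_Z[G]=i\eta h$, the drift in Itô's formula cancels:
$$dG=-G\,dH\,G.\tag{3.8}$$

Put $\ell_t=1/h_0-t$, $s_*=N^{-3/5}$ and $\sigma=N^{-11/20}$. We use three types of characteristic.

- **Type I.** The point $z$ is interior and $\eta_0=\eta(z)$. Then $\ell_t=s$.
- **Type II.** The point $z$ is interior, and $\eta_0>\eta(z)$ is fixed by $1/h_0=1+\sigma$. Then $\ell_t=s+\sigma$ and $\eta_0\le\sqrt2$.
- **Type III.** The point $z$ is exterior and $\eta_t\equiv0$. Then $\ell_t\ge s+1/\Lambda$.

Type I is run up to $t=1-s_*$, and the others up to $t=1$. In all cases $s_*\le\ell_t\le C$.

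**Lemma 2.** *With probability at least $1-C/\Lambda$, the following bounds hold throughout the run:*
$$\text{Types I, II:}\qquad|1/h_t-\ell_t|\le N^{-4/5},\qquad\tfrac12\eta_0\ell_t\le\eta_t\le2\eta_0\ell_t;$$
$$\text{Type III:}\qquad|1/h_t-\ell_t|\le N^{-1/4},\qquad\langle P_t^2\rangle\le\Lambda^6.$$

*Proof.* Apply (3.8) to $h=\mathrm{Tr}(GG^*)/2N$. This gives $dh=h^2dt+dM$, with $d[M]\le CN^{-2}\|P\|^2h\,dt$. Therefore
$$d(1/h-\ell)=-h^{-2}dM+h^{-3}d[M].\tag{3.9}$$

For types I and II, stop when $|1/h-\ell|$ reaches $N^{-4/5}$. Until then $\int_0^th=\log(\ell_0/\ell_t)+O(N^{-1/5})$. This gives the bounds on $\eta_t$, and hence $\|P_t\|\le4\Lambda^2\ell_t^{-2}$. The drift in (3.9) integrates to at most $C\Lambda^4N^{-7/5}$. The martingale has quadratic variation at most $C\Lambda^4N^{-2}\log N$. By Doob's inequality, the stopping probability is at most $C\Lambda^4N^{-2/5}\log N$.

For type III, put $g_t=\langle P_t^2\rangle=\mathrm{Tr}\,G^4/2N$. Stop when $|1/h-\ell|$ reaches $N^{-1/4}$ or $g$ reaches $\Lambda^6$. Here $\Gamma_Z[G^2]=h$ and $\Gamma_Z[G^3]=0$, so (3.8) shows that $g$ has drift $4hg$. Thus $g_t\exp(-4\int_0^th)$ is a nonnegative local martingale.

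We have $g_0\le\Lambda$, and $\int h\le\log(C\Lambda)$ before stopping. So $g$ reaches $\Lambda^6$ with probability at most $C/\Lambda$. Before stopping we also have $\|P\|^2\le Ng\le N\Lambda^6$ and $h\ge c$. The drift and the quadratic variation in (3.9) are then at most $C\Lambda^6/N$, and Doob's inequality finishes the proof. ∎

## 4 Two-Point Functions

### 4.1 Two-Point Kernel

Take characteristics at $z$ and at $w$, labelled 1 and 2, and let $K_t$ be their kernel (2.3). It is the matrix of the map $y\mapsto\Gamma_Z[G_1yG_2]$ on the block-scalar matrices $y=\mathrm{diag}(y_1,y_2)$. By (3.8),
$$dK=K^2dt+d\mathsf M,\tag{4.1}$$
with a matrix-valued local martingale $\mathsf M$.

The entries of $d\mathsf M$ are sums of terms $N^{-1}\mathrm{Tr}(Y\,dH)$. Here $Y=-G_1yG_2y'G_1$, or the same with 1 and 2 exchanged, and $y,y'$ are block projections. Their quadratic variation therefore has density at most
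$$CN^{-2}\big(\|P_1\|+\|P_2\|\big)\big(\langle P_1P_2\rangle+\langle\tilde P_1\tilde P_2\rangle\big).\tag{4.2}$$

Without noise, (4.1) is solved by $\bar K_t=K_0(1-tK_0)^{-1}$. We check that this solution does not blow up. At time 0 both $\langle P_j\rangle$ are at most 1, so the entries of $K_0$ have modulus at most 1. Put
$$k=\mathrm{Re}\,r+\tfrac12(a+\tilde a)=\tfrac1{2N}\,\mathrm{Re}\,\mathrm{Tr}\,G_1G_2^*.$$
Since $\|G_j^{-1}\|\le C$,
$$1-k\ge\frac1{4N}\|G_1-G_2\|_2^2\ge\frac cN\|G_1^{-1}-G_2^{-1}\|_2^2\ge c|z-w|^2.\tag{4.3}$$
Direct expansion gives
$$\det(1-tK_0)=(1-tk)\big(1-tk+t(a+\tilde a)\big)+t^2(\mathrm{Im}\,r)^2+\tfrac14t^2(a-\tilde a)^2.\tag{4.4}$$
Hence $\det(1-tK_0)\ge c|z-w|^4$ for $0\le t\le1$. The same argument applies to (2.5) at all points, regular or not:
$$c|z-w|^4\le D(z,w)\le C.\tag{4.5}$$

**Lemma 3.** *Let $|z-w|\ge1/\Lambda$. With probability at least $1-C/\Lambda$, as long as both characteristics run,*
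$$\|K_t-\bar K_t\|\le N^{-1/20},\qquad\|K_t\|\le C\Lambda^4.$$
*If both points are interior, the two characteristics are taken of the same type.*

*Proof.* Put $U_t=1-tK_0$ and $J_t=K_t-\bar K_t$. By (4.4), $\|U_t^{-1}\|$ and $\|\bar K_t\|$ are at most $C\Lambda^4$. Equation (4.1) gives
$$d(UJU)=UJ^2U\,dt+U\,d\mathsf M\,U.\tag{4.6}$$

Stop when $\|J\|$ reaches $N^{-1/20}$ or a bound of Lemma 2 fails. Let $\ell$ be the smaller of the two functions $\ell_t$. Before stopping,
$$\|P_j\|\le C\Lambda^3(\ell^{-2}+N^{1/2}),\qquad\langle P_1P_2\rangle+\langle\tilde P_1\tilde P_2\rangle\le C\Lambda^6\ell^{-2}.$$
The second bound has three cases. For two interior points, use $\langle P_1P_2\rangle=a/(\eta_1\eta_2)$ and $a\le C\Lambda^4$. If only the second point is exterior, use $\langle P_1P_2\rangle\le\|P_1\|\langle P_2\rangle$. For two exterior points, use Cauchy–Schwarz. The matrices $\tilde P_j$ are treated in the same way.

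Since $\ell\ge s_*$, the integral of (4.2) is at most $C\Lambda^9N^{-1/5}$. So the martingale in (4.6) stays below $N^{-1/15}$, except with probability $C\Lambda^9N^{-1/15}\le C/\Lambda$. On this event
$$\|J\|\le C\Lambda^8\big(N^{-1/10}+N^{-1/15}\big)<N^{-1/20},$$
and the threshold for $J$ is never reached. ∎

### 4.2 Deformed Ginibre Correlator

Let $u_s(B)=\mathbb E\log|\det(B+\sqrt sZ)|^2$. For $s>0$ this function is smooth, and $\partial u_s/\partial B_{ij}=(Q_s)_{ji}$. The process $u_s(B_t-z)$ is the conditional expectation of $\Phi(z)$ at time $t$. Itô's formula therefore gives the exact representation
$$\Phi(z)-\mathbb E\Phi(z)=2\,\mathrm{Re}\int_0^1\mathrm{Tr}\big(Q_s(B_t-z)\,dZ_t\big).\tag{4.7}$$
Write $Q_1=Q_s(B_t-z)$ and $Q_2=Q_s(B_t-w)$. The covariation of the martingales at $z$ and $w$ is
$$\mathcal B(z,w)=2\,\mathrm{Re}\int_0^1\langle Q_1Q_2^*\rangle\,dt,$$
and $\mathbb E\mathcal B(z,w)=\mathrm{Cov}(\Phi(z),\Phi(w))$.

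By (3.3), the times with $s\ge N^{-8}$ contribute at most $C\log N$ to $|\mathcal B|$, deterministically. For smaller $s$, Lemma 1 gives $\langle Q_1Q_1^*\rangle\le\|(B_t-z)^{-1}\|\sqrt{14/s}$. By (3.1), these times contribute $O(N^{-3/2})$ in expectation. In particular, for all $A$, $z$ and $w$, with an absolute constant,
$$\mathbb E|\mathcal B(z,w)|\le C\log N.\tag{4.8}$$

**Proposition 4.** *If $z,w$ are regular and $|z-w|\ge1/\Lambda$, then*
$$\mathbb E\,|\mathcal B(z,w)+\log D(z,w)|\le C\Lambda^{-1}\log N.$$

*Proof.* By the preceding bounds we may discard the times $s<N^{-8}$, and work on the event where Lemmas 2 and 3 hold for all characteristics used below.

*Times $s\ge s_*$.* Use characteristics of types I and III, so that $\det(1-K_0)=D(z,w)$. Let $R_j$ be the blocks of the corresponding resolvents. For type I, (3.3) and Lemma 2 give
$$N^{-1}\|Q_j-R_j\|_2^2\le CN^{-4/5}s^{-2}.$$
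For type III we have $h_t\le1/s$, so $\eta[B_t-z_j,s]=0$. Then (3.2) bounds the same quantity by $7\Lambda^3N^{-1/2}$.

In both cases the time integral is $O(N^{-1/5})$. By Cauchy–Schwarz we may replace $Q_j$ by $R_j$, at a cost $O(N^{-1/10}\sqrt{\log N})$. Since $2\,\mathrm{Re}\langle R_1R_2^*\rangle=\mathrm{Tr}K_t$, Lemma 3 gives
$$2\,\mathrm{Re}\int_0^{1-s_*}\langle Q_1Q_2^*\rangle\,dt=\int_0^1\mathrm{Tr}\,\bar K_t\,dt+O(N^{-1/20})=-\log D(z,w)+O(N^{-1/20}).$$

*Times $s<s_*$, with an exterior point.* Say $w$ is exterior. The bound $q_i\le1/b_i$ gives $\langle Q_2Q_2^*\rangle\le h_t\le2\Lambda$. So $|\langle Q_1Q_2^*\rangle|\le C\sqrt{\Lambda/s}$, which integrates to $C\sqrt{\Lambda s_*}$.

*Times $s<s_*$, with two interior points.* Now use characteristics of type II. At these times $\eta_j\le C\sigma$, $\langle P_j\rangle\le2/\sigma$ and $a\le C\Lambda^4$.

Let $\Pi_j$ project on the right singular vectors of $B_t-z_j$ with singular value at most $\eta_j$. Then $\Pi_j\le2\eta_j^2P_j$, so
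$$\|\Pi_1\Pi_2\|^2\le\mathrm{Tr}\,\Pi_1\Pi_2\le4N\eta_1\eta_2\,a\le C\Lambda^4N^{-1/10}.$$
On the complementary subspace, $q_i\le1/b_i$ gives
$$N^{-1}\|(1-\Pi_j)Q_j\|_2^2\le2\langle P_j\rangle\le4/\sigma.$$
Split each $Q_j$ as $\Pi_jQ_j+(1-\Pi_j)Q_j$ and use (3.3). This yields
$$|\langle Q_1Q_2^*\rangle|\le\frac{C\Lambda^2N^{-1/20}}s+\frac C{\sqrt{s\sigma}}.$$
The integral over $N^{-8}\le s\le s_*$ is at most $C\Lambda^2N^{-1/20}\log N+CN^{-1/40}$.

All these errors are $O(1/\Lambda)$. ∎

This proves Theorem 1(a).

### 4.3 Edges and Linear Statistics

To integrate Proposition 4 across the edge, we need the edge layer to be thin. This turns out to be automatic.

**Lemma 5.** *The points outside $\mathcal E$ that are not regular have area at most $C\Lambda^{-1/4}$.*

*Proof.* Put $\lambda=N^{c_0}=\Lambda^{1/10}$ and $h(z)=\langle P^0(A-z)\rangle$. At such a point $\eta(z)<1/\Lambda$, and therefore $\|(A-z)^{-1}\|^2\le2\lambda$.

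We also have $|h(z)-1|\le1/\Lambda$. If $\eta(z)=0$, this holds because $z$ is not exterior. If $\eta(z)>0$, it follows from $h-1=\eta^2\langle P^0P^\eta\rangle\le2\lambda\Lambda^{-2}$.

Wherever $A-z$ is invertible,
$$\Delta h=4N^{-1}\|(A-z)^{-2}\|_2^2\ge c.$$
Tile the disc with squares of side $c'\lambda^{-5/2}$, with $c'$ small. On a square containing one of our points, the third derivatives of $h$ are $O(\lambda^{5/2})$. So one of $h_{xx},h_{yy}$ is at least $c/4$ on the whole square.

On each segment in that direction, the set $\{|h-1|\le1/\Lambda\}$ has length at most $C\Lambda^{-1/2}$. It therefore fills a fraction at most $C\lambda^{5/2}\Lambda^{-1/2}=C\Lambda^{-1/4}$ of the square. ∎

Apply Proposition 4 to regular pairs with $|z-w|\ge1/\Lambda$, and apply (4.5) and (4.8) to all other pairs. With Lemma 5 we obtain
$$\iint_{\mathcal D\times\mathcal D}\mathbb E\,|\mathcal B+\log D|\;d^2z\,d^2w\le C\varepsilon_N.\tag{4.9}$$
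This proves Theorem 1(b) and the variance formula in (c).

By (2.4) and (4.7), $L(f)$ is the terminal value of a continuous martingale with quadratic variation
$$\Theta=\frac1{16\pi^2}\iint\Delta f(z)\Delta f(w)\,\mathcal B(z,w)\,d^2z\,d^2w.$$
By the Dubins–Schwarz theorem, $L(f)=\mathsf b(\Theta)$ for a Brownian motion $\mathsf b$, with $\Theta$ a stopping time. Since $v=\mathbb E\Theta$, (4.9) gives
$$\mathbb E|\mathsf b(\Theta)-\mathsf b(v)|^2=\mathbb E|\Theta-v|\le C\|\Delta f\|_\infty^2\,\varepsilon_N.$$
This completes the proof of Theorem 1. ∎

### 4.4 Elliptic and Block Correlators

We prove Theorem 2 by switching on $W$ first and $Z$ afterwards. Put $A'=A+W$.

**First stage.** Replace each $W_k$ by a hermitean Brownian motion on $[0,1]$, and let $H_t$ be the matrix $\widehat{A+W(t)-z}$. Then $dH\,Y\,dH=\Gamma_W[\mathrm{tr}_nY]\,dt$. For $\eta\ge\delta$ and $m$ as in (2.7), put
$$\Sigma_t=i\eta+(1-t)\Gamma_W[m],\qquad G_t=(H_t-\Sigma_t)^{-1},\qquad m_t=\mathrm{tr}_nG_t.$$
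Then $G_0=\mathcal G$ and $G_1=G^\eta(A'-z)$. Since $\mathrm{Im}\,\Sigma_t\ge\eta$, we have $\|G_t\|\le1/\delta$. Itô's formula gives
$$dG=-G\,dH\,G+G\,\Gamma_W[m_t-m]\,G\,dt.\tag{4.10}$$
The martingale part of $m_t$ has quadratic variation $O(N^{-2})$. By Gronwall's inequality, $m_t-m=O(1/N)$ in every $L^p$.

The deterministic quantities $m$ and $T$ do not change under the *amplification* $A\mapsto A\otimes1_j$, $n\mapsto nj$. Letting $j\to\infty$, we find $\Gamma_Z[m]=i\eta\lim_j\langle P^\eta(A'-z)\rangle$. By (2.2) this limit is strictly decreasing in $\eta$, which proves that $\eta(z)$ is unique.

From now on take $\eta=\eta(z)$. Then
$$\langle P^{\eta(z)}(A'-z)\rangle=1+O(1/N)\quad\text{in every }L^p.\tag{4.11}$$

Next, the logarithm of $\det(H_t-\Sigma_t)$ has differential
$$\mathrm{Tr}(G\,dH)+\frac n2\Big(\mathrm{Tr}\,m\Gamma_W[m]-\mathrm{Tr}\,(m_t-m)\Gamma_W[m_t-m]\Big)dt.$$
The martingale term is real. Indeed, with $\varsigma=\mathrm{diag}(1,-1)$, uniqueness in (2.7) gives $m=-\varsigma m^*\varsigma$. Hence $G=-\varsigma G^*\varsigma$, while $dH=-\varsigma\,dH\,\varsigma$.

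Let $\Phi^\eta(z)=\log\det\big((A'-z)^*(A'-z)+\eta^2\big)$. We conclude that
$$\Phi^\eta(z)-\mathbb E\Phi^\eta(z)=\int_0^1\mathrm{Tr}(G_t\,dH_t)+O(1/N)\quad\text{in }L^2.\tag{4.12}$$

Put $T_t[y]=\mathrm{tr}_n\big(G_t(z)\,y\,G_t(w)\big)$. The martingales (4.12) at $z$ and $w$ have covariation $\int_0^1\mathrm{Tr}_{M_{2d}}(T_t\Gamma_W)\,dt$. This follows by checking on tensor products, since the map $y\mapsto uyu'$ has trace $\mathrm{Tr}\,u\,\mathrm{Tr}\,u'$.

By (4.10), $dT_t=T_t\Gamma_WT_t\,dt$, up to terms whose integrals are $O(1/N)$ in $L^2$. Let $\bar T_t$ solve the same equation without these terms, with $\bar T_0=T$. Gronwall's inequality gives $T_t-\bar T_t=O(1/N)$ in $L^2$ as long as $\bar T_t$ stays below a fixed constant. Since $T_t$ is bounded deterministically, a continuity argument extends this to all of $[0,1]$. Thus $\bar T_t=(1-tT\Gamma_W)^{-1}T$ is bounded, and the covariation equals
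$$-\log\det(1-T\Gamma_W)+O(1/N)\quad\text{in }L^2.\tag{4.13}$$
The logarithm here is real and bounded.

**Matching.** We have $\mathbb E[\Phi(z)\,|\,A']=u_1(A'-z)$. As a function of $A'$, the difference $u_1(A'-z)-\Phi^\eta(z)$ has gradient given by $Q_1(A'-z)-R^\eta(A'-z)$, where $Q_1$ now means $Q_s$ at $s=1$. The Gaussian matrix $W$ has covariance at most $C/N$. The Poincaré inequality, (3.3) and (4.11) give
$$\mathrm{Var}\big(u_1(A'-z)-\Phi^\eta(z)\big)\le C/N.$$
So, up to $O(N^{-1/2})$ in $L^2$, the variable $\Phi(z)-\mathbb E\Phi(z)$ is the terminal value of one continuous martingale. It consists of (4.12), followed by (4.7) with $A'$ in place of $A$.

**Second stage.** Outside an event of probability $O(1/N)$, we have $\|A'\|\le C$, and the errors in (4.11) and in $T_1-\bar T_1$ are at most $N^{-1/2}$. On this event (2.2) gives $\eta[A'-z,1]=\eta(z)+O(N^{-1/2})$, and likewise at $w$. So both points are interior for $A'$, and the determinant (2.5) of $A'$ satisfies
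$$D_{A'}(z,w)=\det(1-\bar T_1\Gamma_Z)+O(N^{-1/2}).\tag{4.14}$$
By amplification, the determinant on the right inherits the bounds (4.5).

Apply Proposition 4 conditionally on $A'$, and use (4.8) on the exceptional event. For $|z-w|\ge1/\Lambda$, the second stage has covariation $-\log\det(1-\bar T_1\Gamma_Z)$, with an error $O(\Lambda^{-1}\log N)$ in $L^1$. Finally,
$$1-T\Gamma=(1-T\Gamma_W)(1-\bar T_1\Gamma_Z).\tag{4.15}$$
Together with (4.13), this shows that the total covariation is $-\log D(z,w)$, with the same error. The argument of section 4.3, from (4.9) on, now proves Theorem 2. ∎

## 5 Macroscopic Universality

We now prove Theorem 3, starting with $X=A+Z$ and $z,w\in\Omega_\delta$.

Since $a,\tilde a\ge c\delta^2$, equations (4.3) and (4.4) give $D\ge c|z-w|^2$. For the upper bound, (2.2) gives $|\eta(z)-\eta(w)|\le C|z-w|$, so $\|G_1-G_2\|\le C|z-w|$. The first inequality in (4.3) is now an equality, whence $1-k\le C|z-w|^2$. The quantities $\mathrm{Im}\,r$ and $a-\tilde a$ vanish when $G_1=G_2$, so they are $O(|z-w|)$. Thus (4.4) gives $D\le C|z-w|^2$.

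By (4.14), (4.15) and amplification, both bounds carry over to the ensembles (2.6).

For analyticity, put $\zeta=z-w$, $p=\langle P_1P_2\rangle$ and $\tilde p=\langle\tilde P_1\tilde P_2\rangle$. Use $A-w=(A-z)+\zeta$ and $\langle P_j\rangle=1$ in
$$r=\langle P_1(A-z)^*(A-w)P_2\rangle,\qquad\bar r=\langle\tilde P_1(A-z)(A-w)^*\tilde P_2\rangle.$$
This gives
$$1-r=\eta_1^2p-\zeta\langle R_1P_2\rangle,\qquad1-\bar r=\eta_2^2\tilde p+\zeta\langle\tilde P_1R_2\rangle.\tag{5.1}$$
All these functions are real analytic where $\eta>0$, by the implicit function theorem.

Multiplying the two identities shows that $D=(1-r)(1-\bar r)-\eta_1^2\eta_2^2p\tilde p$ is $\zeta$ times a real analytic function. Since $D$ is real, it is also divisible by $\bar\zeta$. Every monomial in its local power series in $\zeta,\bar\zeta$ therefore contains $\zeta\bar\zeta$. So $D/|\zeta|^2$ is real analytic, and it is positive by the lower bound. This explains the factor $|z-w|^2$, which [1] found by separate calculation in each model.

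For normal $A$ we have $\tilde p=p$ and $\langle\tilde P_1R_2\rangle=\langle R_1P_2\rangle+\bar\zeta p$. Eliminating $\eta_2^2$ between the two identities (5.1) gives
$$D(z,w)=|z-w|^2\Big(\eta_1^2\langle P_1P_2\rangle^2+\big|\langle P_1P_2(A-z)\rangle\big|^2\Big).\tag{5.2}$$
For $A=0$ the bracket equals 1. Then the variance in Theorem 1 is $\frac1{4\pi}\int|\nabla f|^2$ for $f$ supported inside the unit disc, in agreement with [2].

**Example.** Let $A$ be hermitean with eigenvalues $\pm\mu$ of equal multiplicity, where $0<\mu<1$. Up to a rotation of the plane, this is the chemical potential term of [1].

In the nonholomorphic region, $P(z)=1+t(z)A/\mu$, where $t\in(-1,1)$ and $\eta$ are determined by
$$\frac t{1-t^2}=2\mu\,\mathrm{Re}\,z,\qquad\eta^2=\frac1{1-t^2}-\mu^2-|z|^2.$$
With $t_1=t(z)$ and $t_2=t(w)$, equation (5.2) becomes
$$D(z,w)=|z-w|^2\Big(1+t_1t_2-\mu^2(1-t_1^2)(1-t_2^2)\Big).$$
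The function $V$ is minus the logarithm of the bracket. Expanding it at the origin gives
$$\Delta_z\Delta_wV(0,0)=\frac{32\mu^4(1+2\mu^2)}{(1-\mu^2)^2}>0.$$
This completes the proof of Theorem 3. ∎

For nonzero $f,g\ge0$ with disjoint supports near the origin, we obtain
$$\lim_{N\to\infty}\mathrm{Cov}(L(f),L(g))=\frac1{16\pi^2}\iint f(z)g(w)\,\Delta_z\Delta_wV(z,w)\,d^2z\,d^2w>0.$$
For the Gaussian free field this covariance is zero. A deterministic part thus creates eigenvalue correlations at macroscopic distances inside the spectrum.

## 6 Conclusions

We have proved the two-point formula of [1] for the actual, unregularized log-determinant, together with Gaussian fluctuations of linear statistics. For the deformed Ginibre ensemble, the result includes edges and critical points and requires only that the exceptional set be small. For deformed elliptic and nondegenerate block ensembles, it holds inside the nonholomorphic region. The covariance always has the singularity $-\log|z-w|^2$ there, while its regular part depends on the model.

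The proof uses a complex Ginibre component in an essential way, through Lemma 1. It does not cover real ensembles or non-Gaussian entries. Nor does it cover the chiral and scattering models of [1], whose noise lacks such a component, although the chiral model falls under Theorem 2 once any fixed positive amount of Ginibre noise is added. We have not optimized the exponent $c_0$.
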